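# Necessary and Sufficient Conditions for State Estimation over Sensor Networks with Correlated Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalman filtering of a linear time-varying plant is studied for a sensor network whose packet dropouts are governed by a (semi-)Markov network state. For every $p>0$, we characterize boundedness of the $p$-th moment of the error covariance. With Markovian network states, this moment is bounded if and only if, along every trajectory of every limit of the plant, the growth of the trajectory is outweighed by the probability of detecting it. For time-invariant and slowly varying plants the criterion becomes an eigenvector test, which also decides the critical case. Necessary and sufficient conditions are then obtained for arbitrary holding time distributions with finite mean.

## I. Introduction

Fading causes wireless sensors to lose packets, and shadowing correlates these losses across links and over time. Quevedo, Ahlén and Johansson [1] described this effect by a finite network state which evolves as a Markov or semi-Markov chain. For time-varying plants, they gave sufficient conditions for the expected covariance of the Kalman filter to be bounded. Their Markovian condition involves the norm of the system matrix and the probability that the measurements received at a single instant determine the whole state. Their semi-Markov condition requires bounded holding times. Necessary conditions were left as an open problem.

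Much more is known for linear time-invariant (LTI) plants. The existence of a critical dropout probability was shown in [2], and particular classes of plants were treated in [3]–[5]. Park and Sahai [6] determined the critical probability for one link with independent dropouts, by means of eigenvalue cycles. Rohr, Marelli and Fu [7] covered diagonalizable plants and finite-state Markov channels. The closest earlier result is that of Marelli, Sui, Rohr and Fu [8, Thm. 14], which allows any constant system matrix and a random measurement equation. It gives stability when a certain index is below one and instability when it is above one. It leaves equality undecided, and it assumes a uniform bound on likelihood ratios of the channel process [8, Assumption 12]. Exact conditions for sensors which transmit local estimates appear in [9] and, with bounded holding times, in [10]. For time-varying plants, the deterministic theory is in [11], and sufficient conditions for random coefficients are in [12].

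In the present work we give necessary and sufficient conditions for the model of [1], under the classical noise hypotheses, for an irreducible network with finite mean holding times. The results go beyond [6]–[8] in four respects:

- The system matrix is an arbitrary bounded sequence.
- No critical case is left undecided.
- The holding time distributions are otherwise arbitrary.
- All moments are covered. That the threshold depends on the moment was observed in [13].

The setting of [8] remains broader in that it allows general hidden state spaces and singular measurement noise.

Section II describes the network and the estimator. Section III treats Markovian network states, and Section IV specializes to LTI and slowly varying plants. Arbitrary holding times are studied in Section V. Section VI concludes, and the proofs are given in the appendices.

*Notation.* We write $\|\cdot\|$ for the Euclidean and spectral norms, $\rho(\cdot)$ for the spectral radius, $e_i$ for the $i$-th unit vector and $\mathbf 1$ for the all-ones vector. The expectation of $X$ times the indicator of an event $\mathcal E$ is $\mathbf E\{X;\mathcal E\}$. The letter $c$ denotes positive deterministic constants, which may change from line to line.

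## II. Sensor Network and State Estimator

### A. Architecture and Connectivity Model

Consider the $n$-dimensional plant with $M$ sensors
$$x(k+1)=A(k)x(k)+w(k),\qquad y_m(k)=C_mx(k)+v_m(k).$$
The initial state, the process noise and the stacked measurement noise are independent and Gaussian, with covariances $P_0$, $Q(k)$ and $R(k)$. The noises are white. The sequences $A$, $Q$ and $R$ are deterministic and bounded.

Let $\theta_m(k)=1$ if $y_m(k)$ reaches the gateway, and $\theta_m(k)=0$ otherwise. The gateway thus observes the plant through the matrix $C(k)$ obtained by stacking the blocks $\theta_m(k)C_m$.

The network state $\Xi(k)$ lies in a finite set $\mathbb B$. It is constant on *sojourns* $[k_\ell,k_{\ell+1})$, where $k_0=0$. Given the past and $\Xi(k_\ell)=i$, the next state and the holding time $\Delta_\ell=k_{\ell+1}-k_\ell\ge1$ take the values $(j,\delta)$ with probability $q_{ij}\psi_i(\delta)$. The Markov case is $\Delta_\ell\equiv1$. We put
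$$\Lambda=[q_{ij}],\qquad \Psi_i(\delta)=\sum_{t\ge\delta}\psi_i(t).$$

Given the network state process, the vectors $\theta(k)$ are independent, each with a law depending only on $\Xi(k)$. The network is independent of the plant. Dependence between the entries of $\theta(k)$ is arbitrary, so the tree topologies and the power and bit-rate control laws of [1] are included.

**Assumption 1.** The matrix $\Lambda$ is irreducible, and each $\psi_i$ has finite mean.

Neither aperiodicity nor a particular initial distribution is required. Let $u_k(i)$ be the probability that a sojourn in state $i$ begins at time $k$, and let
$$\mathcal A=\{(k,i):u_k(i)>0\}.$$
We write $\mathbf E_{j,i}$ for expectation when the network begins a sojourn in state $i$ at time $k_0=j$, and set $\mathbf E_i=\mathbf E_{0,i}$.

### B. State Estimation

Let $P(k|k-1)$ be the prediction error covariance of the Kalman filter, given the dropout realization.

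**Assumption 2.** We have $R(k)\succeq\varepsilon I$ for some $\varepsilon>0$. Furthermore, $A(k)+Q(k)^{1/2}K(k)$ is uniformly exponentially stable for some bounded sequence $K$.

The second requirement is uniform stabilizability. It holds, for instance, if $Q(k)\succeq\varepsilon I$. Both assumptions are in force throughout, and $p>0$ is fixed.

**Definition 1.** The filter is *$p$-bounded* if $\sup_k\mathbf E\{(\operatorname{tr}P(k|k-1))^p\}<\infty$.

For $p=1$, this is equivalent to exponential boundedness as defined in [1].

## III. Stability Analysis for Markovian Network States

For $x\in\mathbb C^n$, introduce the probabilities that $x$ goes unnoticed,
$$\nu_i(x)=\Pr\{C(k)x=0\mid\Xi(k)=i\},\qquad D(x)=\operatorname{diag}\big(\nu_i(x)\big)_{i\in\mathbb B}.$$
We also need the limits of the plant, in the sense of the limiting equations of Sell [14].

**Definition 2.** The set $\Omega$ consists of the pairs $(\hat A,i)$ for which there are times $j_r\to\infty$ with $(j_r,i)\in\mathcal A$ and $A(j_r+k)\to\hat A(k)$ for every $k\ge0$. We call $\hat A$ a *limit plant*. A *trajectory* of $\hat A$ is a solution of $\xi(k+1)=\hat A(k)\xi(k)$, $k\ge0$.

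For an aperiodic Markov chain, $\Omega$ pairs every limit of shifts of $A$ with every network state.

**Theorem 1.** *Let the network state be Markovian. The filter is $p$-bounded if and only if, for every $(\hat A,i)\in\Omega$ and every trajectory $\xi$ of $\hat A$,*
$$\lim_{k\to\infty}\ \|\xi(k)\|^{2p}\;e_i^\top D(\xi(0))\Lambda\,D(\xi(1))\Lambda\cdots D(\xi(k-1))\Lambda\,\mathbf 1=0.\tag{1}$$

*Proof.* See Appendix C.

The factor multiplying $\|\xi(k)\|^{2p}$ is the probability that no measurement received before time $k$ reveals $\xi$. Without dropouts, (1) says that unobserved trajectories decay, which is detectability.

A nonzero vector can go unnoticed only when $C(k)$ lacks full column rank. Hence the condition of [1, Thm. 1] implies (1) for $p=1$. Unlike that condition, (1) does not require $C(k)$ ever to have full rank.

**Remark 1.** The sufficiency parts of Theorem 1, and of Theorems 2 and 3 below, use neither Assumption 1 nor Assumption 2. For necessity, neither assumption can simply be deleted. With $p=1$, the filter is bounded although (1) fails in both of the following scalar cases:

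- $A=1$ and $C_1=Q=0$.
- $A=2$ and $C_1=Q=R=1$, where an initial state of total loss persists with probability $1/4$ per step and is followed by an absorbing lossless state.

## IV. LTI and Slowly Varying Plants

For a constant matrix $A$, let $d$ be the least positive integer such that $(\lambda/\lambda')^d=1$ whenever the ratio $\lambda/\lambda'$ of two nonzero eigenvalues is a root of unity. This number captures the eigenvalue cycles of [6] and the blocks of finite multiplicative order of [7], [8].

An *unstable mode* of $A$ is a pair $(v,r)$, where $v\in\mathbb C^n$ is an eigenvector of $A^d$ whose eigenvalue has modulus $r^d$, with $r\ge1$.

**Corollary 1.** *Let the network state be Markovian, and suppose that $A(k+1)-A(k)\to0$. The filter is $p$-bounded if and only if, for every limit point $A$ of $\{A(k)\}$ and every unstable mode $(v,r)$ of $A$,*
$$r^{2pd}\,\rho\big(D(v)\Lambda\,D(Av)\Lambda\cdots D(A^{d-1}v)\Lambda\big)<1.\tag{2}$$

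*Proof.* The limit plants are the constant sequences given by the limit points. Each is paired in $\Omega$ with every $i$, since the times $k$ with $(k,i)\in\mathcal A$ have bounded gaps. Now apply Theorem 1 and Lemma 5 in Appendix D. The matrix $G_v$ of that lemma is here block cyclic, and $\rho(G_v)^d$ is the left-hand side of (2). ∎

For an LTI plant, (2) amounts to finitely many inequalities, because only $r$ and the zero pattern of the vectors $C_mA^tv$, $0\le t<d$, matter. If equality holds in (2), then the filter is not $p$-bounded.

**Example 1.** Let $A(k)$ be $\lambda>1$ times the planar rotation by $\vartheta_k$, and let $C_1=[1\ \ 0]$ be the only sensor. Packets are lost independently with probability $\varphi\in(0,1)$.

For a limit angle $\pi a/d$ in lowest terms, every nonzero vector is an eigenvector of $A^d$. It is annihilated by $C_1A^t$ for at most one residue $t$ modulo $d$, and this does occur. Thus (2) reads $\lambda^{2p}\varphi^{1-1/d}<1$. For an irrational multiple of $\pi$, it reads $\lambda^{2p}\varphi<1$.

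If $\vartheta_k=\pi(0.35+0.05\sin\sqrt k)$, then the smallest denominator among the limit angles is $3$. The filter is therefore $p$-bounded exactly when $\lambda^{2p}\varphi^{2/3}<1$. The condition of [1, Thm. 1] fails for every $\varphi$.

## V. Network States with Arbitrary Holding Times

### A. Stability Analysis

For a sequence $z$ in $\mathbb R^n$, times $j\le k$ and $s\ge1$, define
$$J(z;j,k)=\sum_{t=j}^{k-1}\Big(\|z(t+1)-A(t)z(t)\|^2+\|C(t)z(t)\|^2\Big),$$
$$\Gamma_s(j,k)=\max\big\{\|z(k)\|^2:\ \|z(j)\|^2+sJ(z;j,k)\le1\big\}.$$
As shown in Appendix A, $\Gamma_s(j,k)$ is the norm of the covariance at time $k$ of a Kalman filter started at time $j$ from $I$, with $Q=R=I/s$. Let $g_i(j,k)$ be the mean of $\Gamma_1(j,k)^p$ when the network is held in state $i$ on $[j,k)$.

The first result needs no further hypothesis. It reduces boundedness to the behaviour of the filter over a fixed number of sojourns.

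**Theorem 2.** *The filter is $p$-bounded if and only if*
$$\sup_k\sum_{(j,i)\in\mathcal A,\ j<k}\Psi_i(k-j)\,g_i(j,k)<\infty\tag{3}$$
*and, for some $N\ge1$ and $s\ge1$,*
$$\sup_k\sum_{(j,i)\in\mathcal A,\ j<k}\mathbf E_{j,i}\{\Gamma_s(j,k)^p;\ k_N=k\}<1.\tag{4}$$

*Proof.* See Appendix B.

To obtain a criterion in terms of trajectories, put $\bar g_i(\delta)=\sup_jg_i(j,j+\delta)$ and consider the *sojourn condition*
$$S=\max_{i\in\mathbb B}\sum_{\delta\ge0}\Psi_i(\delta)\,\bar g_i(\delta)<\infty.\tag{5}$$
It holds whenever the holding times are bounded. For a trajectory $\xi$, let
$$\tau=\inf\{k\ge0:C(k)\xi(k)\ne0\}$$
be its detection time, and put
$$H_N=\mathbf E_i\{\|\xi(k_N)\|^{2p};\ \tau\ge k_N\}.$$

**Theorem 3.** *If (5) holds, then the following statements are equivalent.*

1. *The filter is $p$-bounded.*
2. *For every $(\hat A,i)\in\Omega$ and every trajectory $\xi$ of $\hat A$, we have $\mathbf E_i\big\{\sum_{k=0}^{\tau}\|\xi(k)\|^{2p}\big\}<\infty$.*
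3. *For every $(\hat A,i)\in\Omega$ and every trajectory $\xi$ of $\hat A$, we have $H_N\to0$.*

*Proof.* See Appendix C.

**Remark 2.** Limit plants cannot be avoided. Let $A(k)$ be twice the rotation by $1/(k+1)$, with $C_1=[1\ \ 0]$, no dropouts and $\Delta_\ell\equiv2$. Every two-step observability matrix has full rank. However, the limit plant $2I$ is undetectable, so the filter is unbounded. This also shows that, for time-varying plants, the rank condition in [1, Thm. 2] must be strengthened to a uniform one.

### B. LTI Plants

For an unstable mode $(v,r)$ of $A$, define a nonnegative matrix indexed by $\mathbb B\times\mathbb Z_d$:
$$G_v\big[(i,a),(j,a')\big]=q_{ij}\sum_{\delta\,\equiv\,a'-a\ (\mathrm{mod}\ d)}\psi_i(\delta)\,r^{2p\delta}\prod_{t=0}^{\delta-1}\nu_i(A^{a+t}v).$$
This is well defined because $\nu_i(A^tv)$ has period $d$ in $t$. Let $\gamma_i$ be the largest value of $r^{2p}\prod_{t=0}^{d-1}\nu_i(A^tv)^{1/d}$ over the unstable modes, with $\gamma_i=0$ if there are none.

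**Theorem 4.** *For an LTI plant, the filter is $p$-bounded if and only if (5) holds and $\rho(G_v)<1$ for every unstable mode.*

*Moreover, the $i$-th series in (5) converges if $\gamma_i<1$, or if $\sum_\delta\psi_i(\delta)\zeta^\delta<\infty$ for some $\zeta>\gamma_i$. It diverges if $\sum_\delta\psi_i(\delta)\gamma_i^\delta=\infty$.*

*Proof.* See Appendix D.

The second part decides (5) unless some $\gamma_i\ge1$ is exactly the radius of convergence of the generating function of $\psi_i$, and that function converges at $\gamma_i$. In this situation, (5) still has to be evaluated directly. The next example shows that moduli of eigenvalues and zero patterns cannot replace it.

### C. Example

Take $p=1$ and the plant of Example 1, with a constant angle $\vartheta$. Two network states alternate. State 2 is lossless and lasts one step. In state 1 the loss probability is $\varphi$, where $\gamma=\lambda^2\varphi>1$, and $\psi_1(\delta)$ is proportional to $\delta^{-5}\gamma^{-\delta}$. For all irrational $\vartheta/\pi$, the matrix $G_v$ is the same, and it is nilpotent. Stability thus depends only on (5).

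First let $\vartheta/\pi$ be the golden ratio, so that $|\sin h\vartheta|\ge c/h$ for $h\ge1$. Suppose that the last two receptions in $[0,\delta)$ occur at $\delta-l$ and $\delta-l+h$. The constraint defining $\Gamma_1(0,\delta)$ then gives $\|z(\delta-l)\|\le c/|\sin h\vartheta|$, whence $\Gamma_1(0,\delta)\le cl^2\lambda^{2l}$. This event has probability at most $\varphi^{l-2}$. The event of fewer than two receptions contributes at most $c\delta\gamma^\delta$. Summing over $h<l\le\delta$ gives $\bar g_1(\delta)\le c\delta^3\gamma^\delta$. Hence (5) holds and the filter is bounded.

For rational $\vartheta/\pi$ we have $\gamma_1>\gamma$, so the series in (5) diverges. Its partial sums are continuous in $\vartheta$, so it diverges on a dense $G_\delta$ set of angles. By Baire's theorem, the filter is unbounded for a dense set of irrational $\vartheta/\pi$.

## VI. Conclusions

We have characterized boundedness of every moment of the Kalman filter covariance for time-varying plants observed over a (semi-)Markov sensor network. Under the sojourn condition, which is automatic for bounded holding times and necessary for LTI plants, stability can be checked on one deterministic trajectory at a time. For a general time-varying plant there are infinitely many such trajectories, and we do not claim a finite algorithm. Future work could use these criteria to design power control and routing policies.

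## Appendix

### A. Preliminary Lemmas

Put $V_k=\Gamma_1(0,k)$. The first lemma shows that $p$-boundedness is equivalent to $\sup_k\mathbf E\{V_k^p\}<\infty$.

**Lemma 1.** *For all $k$ and all dropout realizations, $\operatorname{tr}P(k|k-1)\le cV_k$ and $V_k\le c\,(1+\operatorname{tr}P(k|k-1))$.*

*Proof.* Write the centred state $x(k)$ and the centred noiseless outputs before time $k$ as $L\omega$ and $O\omega$, where $\omega$ is standard normal. If $\mathcal R$ is the covariance of the stacked measurement noise, then $P(k|k-1)=L(I+O^\top\mathcal R^{-1}O)^{-1}L^\top$. Therefore $\|P(k|k-1)\|$ is the maximum of $\|z(k)\|^2$ subject to
$$z(0)=P_0^{1/2}\eta,\qquad z(t+1)=A(t)z(t)+Q(t)^{1/2}u(t),$$
$$\|\eta\|^2+\sum_{t<k}\Big(\|u(t)\|^2+\|R(t)^{-1/2}C(t)z(t)\|^2\Big)\le1.\tag{6}$$
This gives the interpretation of $\Gamma_s$ stated in Section V. The first inequality follows because the error covariance is monotone in $(P_0,Q,R)$.

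For the second, let $\|z(0)\|^2+J(z;0,k)\le1$. Define $e(0)=z(0)$ and
$$e(t+1)=\big(A(t)+Q(t)^{1/2}K(t)\big)e(t)+z(t+1)-A(t)z(t).$$
By Assumption 2, $\sum_{t\le k}\|e(t)\|^2\le c$. The sequence $z-e$ is generated by $\eta=0$ and $u=-Ke$, and for it the left-hand side of (6) is at most $c$. Hence $\|z(k)-e(k)\|^2\le c\|P(k|k-1)\|$, which gives the result. ∎

For fixed dropouts, $\Gamma_s(j,k)$ is continuous in $A(j),\dots,A(k-1)$, and $\Gamma_1\ge1$. By compactness, as $s\to\infty$ it decreases to
$$\Gamma_\infty(j,k)=\max\{\|z(k)\|^2:\ \|z(j)\|\le1,\ J(z;j,k)=0\}.$$

**Lemma 2.** *For $j\le l\le k$ and $s\ge1$,*
$$\Gamma_1(l,k)\le\Gamma_1(j,k),\tag{7}$$
$$\Gamma_s(j,k)\le\Gamma_1(j,l)\,\Gamma_s(l,k),\tag{8}$$
$$\Gamma_1(j,k)\le\max\{\Gamma_1(j,l),s\}\,\Gamma_s(l,k).\tag{9}$$
*Furthermore, for any set $\mathcal J$ of at most $N$ instants in $[0,k]$,*
$$\sum_{j\in\mathcal J}\Gamma_N(j,k)\le(n+1)V_k.\tag{10}$$

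*Proof.* For (7), extend a sequence on $[l,k]$ by zero. Both (8) and (9) follow from
$$\|z(k)\|^2\le\Gamma_s(l,k)\Big[\Gamma_1(j,l)\big(\|z(j)\|^2+J(z;j,l)\big)+sJ(z;l,k)\Big].$$

To prove (10), let $Bz$ be the vector which lists $z(0)$, the increments $z(t)-A(t-1)z(t-1)$ for $1\le t\le k$, and the outputs $C(t)z(t)$ for $t<k$. The map $B$ is injective, and $V_k$ is the least constant with $\|z(k)\|^2\le V_k\|Bz\|^2$. Hence $z(k)=LBz$ for some matrix $L$ with $\|L\|^2=V_k$.

Let $L_j$ be the block of $L$ acting on the $j$-th increment, with $L_0$ acting on $z(0)$. A sequence on $[j,k]$, extended by zero, satisfies
$$\|z(k)\|\le\|L_j\|\,\|z(j)\|+\|L\|\,J(z;j,k)^{1/2}.$$
The Cauchy–Schwarz inequality gives $\Gamma_N(j,k)\le\|L_j\|^2+V_k/N$. Finally, $\sum_j\|L_j\|^2\le\operatorname{tr}LL^\top\le nV_k$. ∎

The next lemma passes between row and column sums. It is an elementary form of the spectral invariance known for convolution-dominated matrices; see [15].

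**Lemma 3.** *Let $f(j,i;k,i')$ be a nonnegative matrix indexed by $\mathbb N_0\times\mathbb B$, which vanishes unless $j<k$. Suppose that $f(j,i;k,i')\le b(k-j)$ with $b$ summable, and let $\alpha<1$.*

*(a) Suppose that all row sums $\sum_{k,i'}f(j,i;k,i')$ are at most $\alpha$, and that finite nonnegative numbers $U$ satisfy*
$$U(k,i')\le c_0+\sum_{j,i}U(j,i)f(j,i;k,i').\tag{11}$$
*Then $U\le\kappa c_0$, where $\kappa$ depends only on $b$, $\alpha$ and $|\mathbb B|$.*

*(b) If all column sums of $f$ are at most $\alpha$, then all row sums of $\sum_{m\ge0}f^m$ are at most $\kappa$.*

*Proof.* (a) For $\eta\in(0,1)$, put $Y_t=\sum_{k\le t}\sum_i\eta^{t-k}U(k,i)$. Multiply (11) by $\eta^{t-k}$, sum over $k\le t$ and $i'$, and use
$$\eta^{t-k}=\eta^{t-j}+(1-\eta^{k-j})\eta^{t-k}.$$
This gives
$$Y_t\le\frac{c_0|\mathbb B|}{1-\eta}+\alpha Y_t+|\mathbb B|\sum_{\delta=1}^tb(\delta)(1-\eta^\delta)Y_{t-\delta}.$$
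Choose $\eta$ so close to $1$ that $|\mathbb B|\sum_\delta b(\delta)(1-\eta^\delta)\le(1-\alpha)/2$. Induction on $t$ yields $Y_t\le2c_0|\mathbb B|/[(1-\eta)(1-\alpha)]$.

(b) Restrict $f$ to times in $[0,t]$. The row sums $X$ of $\sum_mf^m$ are then finite and satisfy $X=\mathbf 1+fX$. After the time reversal $k\mapsto t-k$, part (a) applies with $c_0=1$. Now let $t\to\infty$. ∎

### B. Proof of Theorem 2

Let $F^s_m(k)$ denote the sum in (4) with $N=m$. Apply (8) at the end of the first $m'$ sojourns. Since only pairs in $\mathcal A$ can be reached from $\mathcal A$, the Markov property gives
$$F^s_{m'+m}(k)\le\Big(\sup_lF^1_{m'}(l)\Big)F^s_m(k).\tag{12}$$

*Sufficiency.* By (3), $F^1_1$ is bounded. By (12), so is each $F^1_m$. Define
$$U(k,i)=\mathbf E\{V_k^p;\ \text{a sojourn in state }i\text{ begins at }k\},$$
$$f(j,i;k,i')=\mathbf E_{j,i}\{\Gamma_s(j,k)^p;\ k_N=k,\ \Xi(k)=i'\},\qquad(j,i)\in\mathcal A,\tag{13}$$
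and let $f$ vanish on all other rows. Each $U(k,i)$ is finite, and it is zero outside $\mathcal A$.

If $k=k_\ell$ with $\ell\ge N$, and $j=k_{\ell-N}$, then (9) gives $V_k^p\le(V_j^p+s^p)\Gamma_s(j,k)^p$. The term with $s^p$ contributes at most $s^pF^1_N(k)$ to $U(k,i')$. The events $k=k_\ell$ with $\ell<N$ contribute at most $1+\sum_{1\le\ell<N}F^1_\ell(k)$. Thus (3) alone implies (11), for any $N$ and $s$, with $c_0$ depending on these.

If (4) holds, with supremum $\alpha<1$, then $U_k=\sum_iU(k,i)$ satisfies $U_k\le c+\alpha\max_{j<k}U_j$. Hence $U$ is bounded. Conditioning on the last sojourn to begin before time $k\ge1$, and using (8), we obtain
$$\mathbf E\{V_k^p\}\le\sum_{(j,i)\in\mathcal A,\ j<k}U(j,i)\,\Psi_i(k-j)\,g_i(j,k).\tag{14}$$
This is bounded by (3).

*Necessity.* The starting times of the sojourns in state $i$ form a delayed renewal process with finite mean spacing. By the renewal theorem [16, Ch. XIII], on each residue class modulo the period of this process, $u_k(i)$ either vanishes identically or has a positive limit. Therefore
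$$u_*=\inf_{(k,i)\in\mathcal A}u_k(i)>0.$$

Let $\bar V=\sup_k\mathbf E\{V_k^p\}<\infty$. Conditioning as in (14) and using (7) shows that the sum in (3) is at most $\bar V/u_*$. Similarly,
$$u_*F^s_m(k)\le\mathbf E\{\Gamma_s(k_{\ell-m},k)^p;\ k=k_\ell\text{ for some }\ell\ge m\}.\tag{15}$$
In particular, $F^1_m\le\bar V/u_*$ for all $m$.

We finish by averaging over starting times, as in the stability theorems of Barbashin and Datko; see [17]. Put $p'=\min\{p,1\}$. Nonnegative numbers satisfy $\sum_{m=1}^Na_m^p\le N^{1-p'}(\sum_ma_m)^p$. Hence (10) and (15) give
$$\sum_{m=1}^NF^N_m(k)\le N^{1-p'}(n+1)^p\,\bar V/u_*.$$
For each $k$, some $m\le N$ thus has $F^N_m(k)\le cN^{-p'}$. By (12), $F^N_N(k)\le cN^{-p'}$, with $c$ independent of $k$ and $N$. So (4) holds with $s=N$ for large $N$. ∎

### C. Proofs of Theorems 1 and 3

Assume (5). We first record two facts.

*The limit set.* The set $\Omega$ is compact under pointwise convergence. If $(\hat A,i)\in\Omega$ and $q_{ii'}\psi_i(\delta)>0$, then $(\hat A(\delta+\cdot),i')\in\Omega$.

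*Domination.* Given the states $i_\ell$ and lengths $\delta_\ell$ of the first $N$ sojourns, (8) bounds the conditional mean of $\Gamma_1(k_0,k_N)^p$ by $\prod_{\ell<N}\bar g_{i_\ell}(\delta_\ell)$. By continuity, this also holds for every limit plant. The mean of the bound is at most $S^N$, which justifies dominated convergence below. It also shows that the matrix (13), for the plant or for a limit plant, satisfies $f\le b(k-j)$. Here $b$ is the $N$-fold convolution of the summable sequence $\max_i\psi_i(\delta)\bar g_i(\delta)$.

**Lemma 4.** *If statement 3 of Theorem 3 holds, then there exist $N$, $s$ and $j_*$ such that*
$$\mathbf E_{j,i}\{\Gamma_s(j,k_N)^p\}\le\tfrac12\qquad\text{for all }(j,i)\in\mathcal A\text{ with }j\ge j_*.$$

*Proof.* The proof has three steps.

*1) Uniform decay.* Regard $H_N$ as a function of $(\hat A,i,\xi(0))$ on the compact set $\Omega\times\{\|\xi(0)\|=1\}$. Denote its supremum by $\bar H_N\le S^N$.

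Each $\nu_i$ is upper semicontinuous, being a nonnegative combination of indicators of subspaces. Conditioning on the sojourns writes $H_N$ as a uniformly convergent series of upper semicontinuous functions, so $H_N$ is upper semicontinuous too. The open sets $\{H_l<1/2\}$, $l\ge1$, cover the compact set. Hence those with $l\le l_*$ already cover it, for some $l_*$.

The Markov property at $k_l$ gives $H_N\le H_l\bar H_{N-l}$. Therefore
$$\bar H_N\le\tfrac12\max_{1\le l\le l_*}\bar H_{N-l},\qquad N\ge l_*,$$
and so $\sum_N\bar H_N<\infty$.

*2) Directions which depend on the dropouts.* Let $\hat\Phi_k$ be the transition matrix of $\hat A$ from time $0$ to time $k$. For a subspace $W$, let $W(k)$ be the subspace of those $\xi(0)\in W$ for which $\tau\ge k$. Put
$$a_N^{(h)}=\sup\ \mathbf E_i\big\{\|\hat\Phi_{k_N}|_{W(k_N)}\|^{2p}\big\},$$
where the supremum is over $\Omega$ and over all $W$ with $\dim W\le h$. Clearly $a^{(0)}_N=0$. Using an orthonormal basis of $W$, we obtain
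$$\mathbf E_i\big\{\|\hat\Phi_{k_\ell}|_W\|^{2p};\ W(k_\ell)=W\big\}\le n^{p+1}\bar H_\ell.\tag{16}$$

Let $\ell\le N$ be the largest index with $W(k_\ell)=W$. If $\ell<N$, then the subspace $W'=\hat\Phi_{k_{\ell+1}}W(k_{\ell+1})$ has dimension at most $h-1$, and it is determined by the history up to $k_{\ell+1}$. In this case, $\|\hat\Phi_{k_N}|_{W(k_N)}\|$ is at most the product of three factors:

- $\|\hat\Phi_{k_\ell}|_W\|$;
- $\Gamma_1(k_\ell,k_{\ell+1})^{1/2}$, computed for $\hat A$;
- the largest growth on $[k_{\ell+1},k_N]$ of a unit vector of $W'$ that stays undetected.

Conditioning successively at $k_{\ell+1}$ and $k_\ell$, and using (16), gives
$$a_N^{(h)}\le n^{p+1}\Big(\bar H_N+S\sum_{\ell<N}\bar H_\ell\,a^{(h-1)}_{N-\ell-1}\Big).$$
By induction on $h$, each sequence $a^{(h)}$ is summable. Fix $N\ge1$ with $a^{(n)}_N<1/2$. Taking $W=\mathbb R^n$ shows that
$$\mathbf E_i\{\Gamma_\infty(0,k_N)^p\}<\tfrac12\qquad\text{for every }(\hat A,i)\in\Omega.\tag{17}$$

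*3) Return to the plant.* Suppose that the lemma fails for this $N$. Then there are pairs $(j_r,i_r)\in\mathcal A$, with $j_r\ge r$, such that $\mathbf E_{j_r,i_r}\{\Gamma_r(j_r,k_N)^p\}>1/2$. Along a subsequence, $i_r=i$ and the shifted plants converge to some $\hat A$, with $(\hat A,i)\in\Omega$.

For fixed $s$, monotonicity in $s$, continuity and dominated convergence give $\mathbf E_i\{\Gamma_s(0,k_N)^p\}\ge1/2$ for the plant $\hat A$. Letting $s\to\infty$ contradicts (17). ∎

*Proof of Theorem 3.* Statement 2 implies statement 3, because $\sum_NH_N$ is at most the expectation in statement 2.

Assume statement 3, and take $N,s,j_*$ from Lemma 4. Since (5) implies (3), the inequality (11) holds with $f$ as in (13). The finitely many rows with $j<j_*$ contribute a bounded amount, which we absorb into $c_0$. The remaining rows have sums at most $1/2$. By Lemma 3(a), $U$ is bounded, and (14) gives statement 1.

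Assume statement 1, and let $(\hat A,i)\in\Omega$. By (7),
$$\mathbf E_{j,i}\{\Gamma_1(j,j+k)^p\}\le\bar V/u_*\qquad\text{for all }(j,i)\in\mathcal A\text{ and all }k.$$
Passing to the limit shows that the filter for $\hat A$, with unit covariances and initial network state $i$, is $p$-bounded. Apply Theorem 2 to this filter. For some $N$ and $s$, its matrix (13) has column sums at most $\alpha<1$.

On $\{\tau\ge k\}$ we have $\|\xi(k)\|^2\le\Gamma_s(j,k)\|\xi(j)\|^2$ for $j\le k$. Thus $H_{mN}$ is at most $\|\xi(0)\|^{2p}$ times the sum of row $(0,i)$ of $f^m$. By Lemma 3(b), $\sum_mH_{mN}<\infty$.

Finally, (5) and (8) show that the instants $k_{mN}\le k<k_{(m+1)N}$ contribute at most $NS^NH_{mN}$ to the expectation in statement 2. That expectation is therefore finite. ∎

*Proof of Theorem 1.* In the Markov case, (5) holds and $k_N=N$. The expression in (1) equals $H_k$, so Theorem 3 applies. ∎

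### D. Proof of Theorem 4

We use the Skolem–Mahler–Lech theorem in the following form [18, Ch. 2]. Suppose that a complex linear recurrence sequence has nonzero characteristic roots, and that no ratio of two distinct roots is a root of unity. Then the sequence either vanishes identically or has finitely many zeros.

**Lemma 5.** *Let $A$ be constant, and let (5) hold. Then $H_N\to0$ for all $i$ and all trajectories if and only if $\rho(G_v)<1$ for every unstable mode.*

*Proof.* Suppose that $H_N\to0$ always. The sum of row $(i,a)$ of $G_v^N$ equals $\mathbf E_i\{r^{2pk_N};\ \tau\ge k_N\}$, where $\tau$ refers to the complex trajectory $A^{a+k}v$. This trajectory has norm at least $cr^k$. While it is undetected, so are its real and imaginary parts. Hence all row sums tend to zero, and $\rho(G_v)<1$.

Conversely, assume the spectral condition and fix a trajectory $\xi$. No two distinct nonzero eigenvalues of $A^d$ have a ratio which is a root of unity. Apply the Skolem–Mahler–Lech theorem to each entry of $C_m\xi(t)$, $t\ge n$, on each residue class modulo $d$. We obtain $t_0\ge n$ such that, for $t\ge t_0$,
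$$C_m\xi(t)=0\ \Longrightarrow\ C_mW_t=\{0\}.$$
Here $W_a$ is the complex span of $\{\xi(t):t\ge t_0,\ t\equiv a\bmod d\}$.

The matrix $A$ is injective on the range of $A^n$, so it maps each $W_a$ bijectively onto $W_{a+1}$. Let $r^d$ be the spectral radius of $A^d|_{W_0}$. If $W_0=\{0\}$ or $r<1$, then $\xi(t)\to0$ and there is nothing to prove. Otherwise, choose an unstable mode $(v,r)$ with $v\in W_0$. By the Jordan form, there is an integer $l\ge0$ such that
$$c^{-1}\delta^lr^\delta\le\|A^\delta|_{W_a}\|\le c\,\delta^lr^\delta\qquad\text{for all }\delta\ge1\text{ and all }a.\tag{18}$$

Let $\mathcal E_a(k)$ be the event that $C(t)W_{a+t}=\{0\}$ for all $0\le t<k$. Since $k_{t_0}\ge t_0$, conditioning at $k_{t_0}$ gives
$$H_{t_0+N}\le c\,H_{t_0}\max_{i,a}\mathbf E_i\big\{k_N^{2pl}\,r^{2pk_N};\ \mathcal E_a(k_N)\big\}.$$

Now use $k_N^{2pl}\le N^{2pl}\sum_{\ell<N}\Delta_\ell^{2pl}$. The $\ell$-th resulting term is a row sum of a product of $N$ nonnegative matrices indexed by $\mathbb B\times\mathbb Z_d$, one for each sojourn. Because $A^av\in W_a$, every factor other than that of sojourn $\ell$ is entrywise at most $G_v$. The remaining factor has entries at most $cS$, by (18) and because $\|A^\delta|_{W_a}\|^2\le\Gamma_1(0,\delta)$ on $\mathcal E_a(\delta)$. Consequently,
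$$H_{t_0+N}\le c\,N^{2pl}\sum_{\ell<N}\|G_v^\ell\|\,\|G_v^{N-1-\ell}\|\longrightarrow0.\qquad∎$$

*Proof of Theorem 4.* For an LTI plant, $g_i(j,k)=\bar g_i(k-j)$. The times $j$ with $(j,i)\in\mathcal A$ include all large members of some residue class. Letting $k\to\infty$ in (3), along each residue class in turn, shows that (3) implies (5). By Theorem 2, (5) is thus necessary for $p$-boundedness. Since $\Omega=\{A\}\times\mathbb B$, the first assertion follows from Theorem 3 and Lemma 5.

For the second assertion, let $\beta\ge1$ satisfy $\beta^{2p}>\gamma_i$. By Corollary 1, the unit-covariance filter for $A/\beta$, with the network held in state $i$, is $p$-bounded. The substitution $z(t)\mapsto\beta^{-t}z(t)$ shows that $\Gamma_1(0,\delta)$ for $A$ is at most $\beta^{2\delta}$ times the same quantity for $A/\beta$. Hence
$$\bar g_i(\delta)\le c\,\beta^{2p\delta}.$$
If $\gamma_i<1$, take $\beta=1$ and use the finite mean of $\psi_i$. Otherwise take $\beta^{2p}=\zeta>1$, and note that $\sum_\delta\Psi_i(\delta)\zeta^\delta$ converges whenever $\sum_\delta\psi_i(\delta)\zeta^\delta$ does.

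Finally, on the event that a mode attaining $\gamma_i$ stays undetected on $[0,\delta)$, we have $\Gamma_1(0,\delta)\ge cr^{2\delta}$. This gives $\bar g_i(\delta)\ge c\gamma_i^\delta$, which proves the divergence statement. ∎
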